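\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PSL}{\textup{PSL}(2,\mathbb{C})}
\newcommand{\SL}{\textup{SL}(2,\mathbb{C})}
\newcommand{\XM}{\mathcal{X}(M)}
\newcommand{\PS}{\mathcal{PS}(M)}
\newcommand{\TS}{\mathcal{TS}(M)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}

\title{The largest domain of discontinuity in the $\PSL$-character variety of a twisted $I$-bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be the orientable twisted interval bundle over a closed nonorientable hyperbolic surface. Lee showed that $\Out(\pi_1(M))$ acts properly discontinuously on the set of primitive-stable $\PSL$-characters, and asked whether this domain is maximal. We show that it never is, and we determine the largest domain of discontinuity: it consists of the characters that are uniformly quasi-geodesic along two-sided simple closed geodesics. In genus at least four the two domains differ by a null set, and the action on their complement is conservative.
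\end{abstract}

\section{Introduction}

In this paper we determine where $\Out(\pi_1(M))$ acts properly discontinuously on the character variety
$$\XM=\Hom(\pi_1(M),\PSL)/\!\!/\PSL$$
when $M$ is the orientable twisted $I$-bundle over a closed nonorientable surface $B$ of genus $k\geq3$. The action is $\phi\cdot[\rho]=[\rho\circ\phi^{-1}]$. A \emph{domain of discontinuity} is an invariant open set on which the action is properly discontinuous. A set $W$ is \emph{wandering} if $\phi W\cap W\neq\emptyset$ for only finitely many $\phi$. Each point of a domain of discontinuity has a wandering neighborhood.

A representation is \emph{primitive-stable} if its orbit map sends the axes of all simple closed curves on $B$ to uniform quasi-geodesics in $\HH^3$. Lee \cite{lee} proved that the primitive-stable characters form a domain of discontinuity $\PS$. This domain contains the interior of the space $AH(M)$ of discrete faithful characters, together with part of its boundary. She raised the question of whether $\PS$ is maximal, and showed that no other point of $AH(M)$ lies in a domain of discontinuity.

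We call a representation \emph{twist-stable} if it satisfies the same condition for those simple closed curves that carry a Dehn twist of infinite order, that is, the two-sided ones that bound neither a disk nor a M\"obius band. We write $\TS$ for the set of twist-stable characters.

\begin{theorem}\label{main}
The set $\TS$ is a domain of discontinuity, and it contains every wandering open subset of $\XM$. It is therefore the largest domain of discontinuity. It is strictly larger than $\PS$, and each of its boundary points is a limit of characters with infinite stabilizer.
\end{theorem}

The theorem concerns the whole character variety, including its singular points and the characters that do not lift to $\SL$. Our second result says how far $\PS$ is from being maximal. Null sets are taken with respect to the Lebesgue measure class.

\begin{theorem}\label{second}
Suppose that $k\geq4$.
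\begin{enumerate}
\item A twist-stable character is primitive-stable if and only if every one-sided simple closed curve is loxodromic. On a compact subset of $\TS$, only finitely many such curves can fail to be loxodromic.
\item Every wandering Borel subset of $\XM$ is contained in $\PS$ up to a null set.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{hopf}
If $k\geq4$, then $\PS$ is dense and of full measure in the largest domain of discontinuity. The action on $\XM-\PS$ is conservative: for each Borel subset $W$ of it, almost every $y\in W$ satisfies $\phi y\in W$ for infinitely many $\phi$.
\end{corollary}

The restriction on the genus is needed, since for $k=3$ a nonempty open subset of $\TS$ misses $\PS$ (Remark \ref{three}). We do not decide whether the action on the complement is ergodic.

Primitive stability is due to Minsky \cite{min}, who defined it for free groups. Canary and Storm \cite{cs} constructed domains of discontinuity for manifolds with incompressible boundary other than $I$-bundles. For orientable surfaces, analogues of Lee's theorem in larger Lie groups were obtained by Tholozan--Wang \cite{tw}, Remfort-Aurat \cite{ra} and Minsky--Wang \cite{mw}, and the question of maximality is asked again in \cite{tw}. The idea of testing only two-sided curves appears in work of Maloni and Palesi \cite{mp}, who used trace conditions in the style of Bowditch \cite{bow} to build a domain of discontinuity for the three-holed projective plane.

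To prove maximality we apply the Borel--Cantelli lemma to pants decompositions with bounded traces, using the complex version of a measure of Witten \cite{wit} and Norbury \cite{nor}. Harnack's inequality then takes us from almost every point to every point. One-sided curves obstruct both steps. First, the characters with a bounded pants decomposition have infinite volume modulo Dehn twists, because a one-sided curve of trace $t$ contributes the density $|t|^{-2}$. This is the divergence that gives nonorientable moduli spaces infinite volume \cite{nor,gen}. We single out a region of finite volume, and use the connectedness of a sublevel set of the energy to show that it is enough to count visits to this region. Second, one-sided curves can become elliptic inside a domain of discontinuity, so Harnack's inequality does not control them. We therefore need a criterion for stability that allows them to be pinched.

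The paper is organized as follows. Section \ref{stability} shows that $\TS$ is a domain of discontinuity. Section \ref{pleated} proves the criterion for stability and the first part of Theorem \ref{second}. Section \ref{wandering} proves the second part. In Section \ref{maximality} we show that $\TS$ is the largest domain, and in Section \ref{outside} we find points of $\TS-\PS$.

\section{Twist stability}\label{stability}

In this section we fix notation and show that $\TS$ is a domain of discontinuity, following Minsky and Lee. Let $G=\pi_1(M)=\pi_1(B)$, $H=\PSL$ and $R=\Hom(G,H)$. We identify $\Out(G)$ with the mapping class group of $B$. The map $R\to\XM$ is a topological quotient map, and the fiber through an irreducible representation is its conjugacy class. We write $l_\rho(g)$ for the translation length of $\rho(g)$. It is positive exactly when $\rho(g)$ is loxodromic, that is, when $\tr^2\rho(g)\notin[0,4]$.

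From now on a \emph{curve} is an isotopy class of simple closed curves on $B$ bounding neither a disk nor a M\"obius band. A \emph{pants decomposition} is a maximal set of disjoint curves. It cuts $B$ into $k-2$ pairs of pants, a one-sided curve $c$ giving a single boundary component, which represents $c^2$. There are finitely many pants decompositions up to $\Out(G)$. A nonnegative function on a set of curves is \emph{proper} if its sublevel sets are finite.

When $k=3$ there is a unique curve $c_0$ with orientable complement. It is one-sided, its complement is a one-holed torus, and the two-sided curves of $B$ are the nonseparating curves of this torus \cite{sch}. Thus $G=\langle a,b,c_0\mid c_0^2=[a,b]\rangle$, and the two-sided curves are given by the primitive elements of the quasiconvex free subgroup $\langle a,b\rangle$.

Fix $x\in\HH^3$ and a finite generating set $S$ of $G$, with Cayley graph $C_S(G)$ and word metric $d_S$. The stable length $\|g\|=\lim d_S(1,g^n)/n$ is positive and proper on curves.

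\begin{definition}
Let $\mathcal C$ be a set of curves. A representation $\rho$ is \emph{$(K,A)$-stable on $\mathcal C$} if
$$d(\rho(u)x,\rho(v)x)\geq\tfrac1K\,d_S(u,v)-A$$
whenever $u,v$ are vertices of a geodesic in $C_S(G)$ joining the fixed points of an element that represents a curve in $\mathcal C$. It is \emph{stable on $\mathcal C$} if this holds for some $K,A$. It is \emph{primitive-stable} if it is stable on the set of all curves, and \emph{twist-stable} if it is stable on the set of two-sided curves.
\end{definition}

Since $c$ and $c^2$ have the same axes, leaving out boundaries of M\"obius bands does not change Lee's definition. For fixed $K,A$ the condition is closed in $R$, and it implies $l_\rho(\gamma)\geq\|\gamma\|/K$ on $\mathcal C$. Stability on a finite set of curves just means that they are loxodromic. The next lemma is proved in \cite[Lemma 3.2]{min} and \cite[Section 2]{lee}. The proofs use only the local-to-global principle for quasi-geodesics, and apply to any $\mathcal C$.

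\begin{lemma}[Minsky]\label{open}
If $\rho$ is stable on $\mathcal C$, there are $K,A$ such that every representation in some neighborhood of $\rho$ is $(K,A)$-stable on $\mathcal C$.
\end{lemma}

We need to know that there are enough two-sided curves, even after cutting along one-sided ones.

\begin{lemma}\label{curves}
Let $k\geq4$ and let $C$ be a possibly empty set of disjoint one-sided curves.
\begin{enumerate}
\item There are infinitely many two-sided curves in $B-C$ that represent the same class in $H_1(B-C;\mathbb Z)$.
\item There is a finite set $\Gamma$ of two-sided curves in $B-C$ such that only finitely many mapping classes of $B$ fix every element of $\Gamma$.
\end{enumerate}
The second statement also holds when $k=3$ and $C=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that a curve $\delta$ in a pants decomposition borders two different pairs of pants. Together they form a four-holed sphere, which contains a simple closed geodesic $\delta^*$ crossing $\delta$ twice. It is a two-sided curve of $B$, since it has an incompressible pair of pants on each side. Its images under the twists about $\delta$ are distinct, and homologous in the four-holed sphere. As $k\geq4$, any pants decomposition containing $C$ has such a curve $\delta$. This proves (1).

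Next we show that each two-sided curve $\delta$ in $B-C$ is crossed by another. Extend $C\cup\{\delta\}$ to a pants decomposition. If $\delta$ borders two different pairs of pants, use $\delta^*$. Otherwise, gluing along $\delta$ produces a one-holed torus, where the claim is clear, or a one-holed Klein bottle $B_1$. In the last case replace $\delta$ by two disjoint one-sided curves in $B_1$, each crossing $\delta$ once. Since $k\geq4$, the curve $\partial B_1$ borders two different pairs of pants of the new decomposition. The curve $(\partial B_1)^*$ meets $B_1$ in an arc separating the two one-sided curves, so it crosses $\delta$.

Now start with one two-sided curve in $B-C$. As long as some boundary component of the subsurface filled by our collection is a curve, add a two-sided curve in $B-C$ crossing it. The subsurface grows at each step, so we end with a finite set $\Gamma$ whose complementary regions are disks and M\"obius bands. A homeomorphism of a disk or a M\"obius band that fixes the boundary is isotopic to the identity relative to the boundary, so (2) follows by the Alexander method. For $k=3$, take $\Gamma=\{a,b\}$.
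\end{proof}

\begin{proposition}\label{domain}
$\TS$ is a domain of discontinuity containing $\PS$.
\end{proposition}

\begin{proof}
If $\rho$ is reducible, then $l_\rho$ is the absolute value of a homomorphism $G\to\mathbb R$. Such a function is not proper on two-sided curves, by Lemma \ref{curves}(1) if $k\geq4$ and by Dirichlet's approximation theorem if $k=3$. So twist-stable representations are irreducible. Hence $\TS$ is well defined, and it is open by Lemma \ref{open}. It is invariant because automorphisms of $G$ are quasi-isometries that permute the two-sided curves. Clearly it contains $\PS$.

Let $Y\subset\TS$ be compact. By Lemma \ref{open} there is $K$ with $\|\gamma\|/K\leq l_\rho(\gamma)\leq K\|\gamma\|$ for all $[\rho]\in Y$ and all two-sided $\gamma$. If $\phi Y$ meets $Y$, then $\|\phi(\gamma)\|\leq K^2\|\gamma\|$ for all $\gamma$ in the set $\Gamma$ of Lemma \ref{curves}. This leaves finitely many possibilities for $\phi|_\Gamma$, and hence for $\phi$.
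\end{proof}

\section{A criterion for stability}\label{pleated}

Throughout this section $k\geq4$. We will show that lower bounds on the lengths of two-sided curves imply stability on all but finitely many curves. To avoid degenerate pleated surfaces we work with generic representations and then take limits.

\begin{definition}
Let $P$ be a pants decomposition. A representation is \emph{$P$-regular} if every curve of $P$ is loxodromic and the restriction to each pair of pants is irreducible. It is \emph{generic} if it is $P$-regular for every $P$.
\end{definition}

We use the term $P$-regular also when $k=3$. Such representations are nonelementary.

\begin{lemma}\label{generic}
Generic representations are dense and of full measure in each irreducible component of $R$. For each curve $\gamma$, the function $\tr^2\rho(\gamma)$ is nonconstant on each irreducible component.
\end{lemma}

\begin{proof}
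For $\epsilon=\pm1$ let $R_k^\epsilon\subset\SL^k$ be defined by $Y_1^2\cdots Y_k^2=\epsilon I$. The images of $R_k^+$ and $R_k^-$ in $R$ are the sets of liftable and nonliftable representations. We first show that both are irreducible.

Put $V=Y_1^2\cdots Y_{k-1}^2$ and $t=\tr Y_k$. Where $t\neq0$, the relation is equivalent to
$$t^2=2+\epsilon\tr V,\qquad Y_k=(I+\epsilon V^{-1})/t.$$
So this part of $R_k^\epsilon$ is a double cover of a Zariski open subset of $\SL^{k-1}$. It is irreducible because $2+\epsilon\tr V$ is not a square. Indeed, when $Y_3=\dots=Y_{k-1}=I$, this function has degree one in the Fricke coordinate $\tr Y_1Y_2$. The part where $t=0$ is $R_{k-1}^{-\epsilon}\times R_1^-$. From $\dim R_1^+=0$ and $\dim R_1^-=2$, the same decomposition gives $\dim R_2^\epsilon\leq4$ and then $\dim R_j^\epsilon\leq3j-3$ for $j\geq3$. Hence for $k\geq4$ the part where $t=0$ has dimension at most $3k-4$. Every component of $R_k^\epsilon$ has dimension at least $3k-3$, so $R_k^\epsilon$ is irreducible.

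Given $P$, assign a general trace to each of its curves, and the trace $t^2-2$ to $c^2$ if $c$ is one-sided with trace $t$. These data determine irreducible $\SL$-representations of the pairs of pants, which glue to a liftable $P$-regular representation. If we use opposite traces on the two sides of exactly one two-sided curve, the pieces still glue in $H$. The result does not lift, since changing the lift on a pair of pants changes an even number of boundary signs, and the sign on each $c^2$ is forced. So on both components the squared traces of the curves of $P$ are nonconstant and the pairs of pants are not always reducible. Failure of $P$-regularity is thus a null condition, and there are countably many $P$.
\end{proof}

We recall some facts about hyperbolic metrics $X$ on $B$, whose proofs do not depend on orientability (see \cite{bus,nor,pp}). We write $l_X$ for geodesic length. A curve of length at most $L$ has an embedded collar of width $w(L)>0$, where $w(L)\to\infty$ as $L\to0$. There is $L_0=L_0(k)$ such that each $X$ has a pants decomposition with lengths at most $L_0$, called a \emph{Bers decomposition}. Any curve of length at most $L$ belongs to a pants decomposition whose lengths are bounded in terms of $L$ and $k$. Finally, the lengths of the curves in a pants decomposition and the twists about its two-sided curves are Fenchel--Nielsen coordinates on the Teichm\"uller space $\mathcal T(B)$.

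The following construction of Thurston does not require discreteness (compare \cite{bon,gs}).

\begin{lemma}\label{pleat}
If $\rho$ is generic and $\gamma$ is a curve, there are $X\in\mathcal T(B)$ and a $\rho$-equivariant $1$-Lipschitz map $f:\tilde X\to\HH^3$ that sends each lift of the geodesic $\gamma$ isometrically onto a geodesic. In particular $l_X\geq l_\rho$, with equality on $\gamma$.
\end{lemma}

\begin{proof}
Extend $\gamma$ to a pants decomposition. Cut each pair of pants into two ideal triangles by three edges joining distinct boundary components. Send the ideal vertices equivariantly to fixed points of the boundary elements. By irreducibility the two ends of an edge go to distinct points, so the triangles can be mapped to nondegenerate ideal triangles. The induced metric is hyperbolic. As the boundary elements are loxodromic, its completion has geodesic boundary, whose lifts map isometrically onto the corresponding axes. Glue boundary points that correspond to the same point of the axis. Along a one-sided curve $c$ this is the antipodal gluing, because $\rho(c)$ translates by half the length of the boundary component.
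\end{proof}

We say that $(X,f)$ \emph{realizes} $\gamma$. As in \cite{lee}, stability will come from a compactness property of the surfaces that realize curves. Here, however, they may degenerate along one-sided curves.

\begin{proposition}\label{criterion}
Let $\Sigma\subset R$ be a nonempty relatively compact set of generic representations, and put $\psi(\gamma)=\inf_{\sigma\in\Sigma}l_\sigma(\gamma)$. Suppose that $\psi$ is positive and proper on two-sided curves. Then $\psi$ vanishes on only finitely many curves, and there are $K,A$ such that every representation in $\overline\Sigma$ is $(K,A)$-stable on $\{\gamma:\psi(\gamma)>0\}$.
\end{proposition}

\begin{proof}
Take any sequences of representations $\sigma_n\in\Sigma$ and curves $\gamma_n$. We show that along a subsequence one of the following holds:
\begin{itemize}
\item[(i)] $\gamma_n$ is constant and $l_{\sigma_n}(\gamma_n)\to0$;
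\item[(ii)] $\sigma_n$ is $(K,A)$-stable on $\{\gamma_n\}$, with $K,A$ independent of $n$.
\end{itemize}
This suffices. It rules out distinct curves $\gamma_n$ with $l_{\sigma_n}(\gamma_n)\to0$. It also rules out curves with $\psi(\gamma_n)>0$ on which $\sigma_n$ is not $(n,n)$-stable. The resulting uniform constants pass to $\overline\Sigma$. Below we take subsequences without comment. Assume that $\sigma_n\to\sigma$, and let $(X_n,f_n)$ realize $\gamma_n$ for $\sigma_n$.

\smallskip
\emph{Step 1: the metrics.} Since $l_{X_n}\geq\psi$, the $X_n$-lengths of two-sided curves have a positive lower bound. Using Bers decompositions and Dehn twists, we find a pants decomposition $P$ and mapping classes $\phi_n$ such that the Fenchel--Nielsen coordinates of $\phi_n^{-1}X_n$ converge. The limiting lengths are positive except on a set $C\subset P$ of one-sided curves. Let $\Gamma$ be given by Lemma \ref{curves} for $C$. For $\gamma\in\Gamma$ the lengths $l_{X_n}(\phi_n\gamma)$ are bounded, so $\psi(\phi_n\gamma)$ is bounded. By properness and the choice of $\Gamma$, we may assume that $\phi_n$ is constant. After renaming $P$ and $C$, it is the identity.

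We can therefore represent the $X_n$ by metrics on $B$ that converge smoothly on compact subsets of $B-C$ to a complete hyperbolic metric. Let $B_0$ be the complement of disjoint open M\"obius bands around the curves of $C$. It is compact and connected.

\smallskip
\emph{Step 2: the basepoints.} Choose a compact connected set $Q\subset\tilde B$ whose projection is $B_0$, and a point $p\in Q$. Each element of $\pi_1(B_0)$ moves $p$ a bounded $X_n$-distance, so its image under $\sigma_n$ moves $f_n(p)$ a bounded distance. If $f_n(p)$ accumulated at a point of $\partial\HH^3$, then $\sigma(\pi_1(B_0))$ would fix that point. Then $l_\sigma$ would be constant on the infinite family of Lemma \ref{curves}(1), contradicting $l_\sigma\geq\psi$. So $f_n(p)$ is bounded. As $Q$ has bounded $X_n$-diameter, there is $D$ such that
\begin{equation}\label{near}
d(f_n(q),\sigma_n(u)x)\leq D\qquad\text{for all $n$, all $u\in G$ and all $q\in uQ$.}
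\end{equation}

\smallskip
\emph{Step 3: the geodesics.} If $\gamma_n\in C$ infinitely often, then (i) holds. Otherwise the $X_n$-geodesic $\gamma_n$ meets $B_0$. Let $\xi:\mathbb R\to\tilde X_n$ be a unit speed lift of it, and let $J$ be the closed periodic set of times at which $\xi$ lies over $B_0$. Let $(s_i)_{i\in\mathbb Z}$ list a maximal $1$-separated subset of $J$ in increasing order, and choose $u_i\in G$ with $\xi(s_i)\in u_iQ$. By \eqref{near},
\begin{equation}\label{progress}
d(\sigma_n(u_i)x,\sigma_n(u_j)x)\geq|i-j|-2D.
\end{equation}

We claim that $d_S(u_i,u_{i+1})$ is bounded independently of $i$ and $n$. Fix a reference metric on $B$. By maximality, $[s_i,s_{i+1}]$ consists of two intervals of length at most $1$ with endpoints in $J$, and at most one component of $\mathbb R-J$. The two short intervals give paths of bounded reference length, because the limit metric on $B-C$ is complete. The remaining interval gives a properly embedded arc in the universal cover $\mathbb R\times[-1,1]$ of one of the M\"obius bands, with deck transformation $(s,r)\mapsto(s+1,-r)$. Since $\gamma_n$ is simple and is not the core, this arc is disjoint from its translates. The first coordinates of its endpoints then differ by at most $2$, since otherwise its endpoints would link those of its first or second translate. So the endpoints are a bounded reference distance apart, and the claim follows.

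The orbit maps of the $\sigma_n$ are uniformly Lipschitz. By the claim and \eqref{progress}, the sequence $(u_i)$ is thus a quasi-geodesic in $C_S(G)$ with uniform constants. Its endpoints are the fixed points of an element representing $\gamma_n$. By the Morse lemma every geodesic with these endpoints stays uniformly close to it. Now \eqref{progress} and equivariance give (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(1)]
Let $\rho$ be twist-stable, and let $N$ be a relatively compact open neighborhood of it as in Lemma \ref{open}. Proposition \ref{criterion} applies to the set of generic points of $N$, which is dense in $N$. So there is a finite set of one-sided curves such that every $\sigma\in N$ is stable on the set of all other curves. Such a $\sigma$ is primitive-stable exactly when the finitely many exceptions are loxodromic.
\end{proof}

\section{Wandering sets}\label{wandering}

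Our aim here is Theorem \ref{second}(2). We first compute an invariant measure and use it to count certain pants decompositions. We then show that these decompositions control all curves of bounded length. Until the end of Lemma \ref{count} we allow $k=3$.

The measure is defined as in Witten \cite{wit}. Choose a cell decomposition of $B$. Flat connections form the fiber over the identity of the map $H^{\rm edges}\to H^{\rm faces}$ that records the holonomy around each face. This map is a submersion at a flat connection with nonelementary holonomy $\rho$. Indeed, the cokernel $H^2(B;\mathrm{Ad}\,\rho)$ of its derivative is dual to a space of vectors fixed by the orientation subgroup of $G$, and so vanishes. The gauge group $H^{\rm vertices}$ acts freely and properly on these connections. Haar measure on $H$ therefore induces a smooth positive measure
$$\mu=\prod_{\rm faces}\delta(\text{holonomy})\prod_{\rm edges}dh_e\Big/\prod_{\rm vertices}dh_v$$
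on the manifold of nonelementary characters. We extend it by zero to $\XM$. Since $H$ is unimodular, $\mu$ does not depend on orientations or basepoints of cells. Subdividing an edge adds one variable and one gauge factor, and subdividing a face adds one variable and one $\delta$-function. Neither move changes $\mu$. Hence $\mu$ is independent of the decomposition, and so it is $\Out(G)$-invariant.

A loxodromic element has a complex length $\lambda$ in $\mathbb A=\{\operatorname{Re}\lambda>0\}/2\pi i\mathbb Z$, and its trace is $\pm2\cosh(\lambda/2)$. We write $d\lambda$ for area on $\mathbb A$. The density found in the next proof is the complex form of Norbury's \cite{nor}; Stanford and Witten \cite{sw} derive the real form from torsion.

\begin{lemma}\label{count}
Let $P$ be a pants decomposition and let $\Lambda\subset\mathbb A^P$ be a Borel set with
\begin{equation}\label{integral}
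\int_\Lambda\ \prod_{\gamma\text{ two-sided}}\operatorname{Re}\lambda_\gamma\prod_{c\text{ one-sided}}|\tanh(\lambda_c/2)|^2\ \prod_{\gamma\in P}d\lambda_\gamma<\infty.
\end{equation}
Let $Y$ be the set of $P$-regular characters with complex lengths in $\Lambda$. If $W$ is a wandering Borel set, then $\{\phi(P):\phi^{-1}y\in Y\}$ is finite for $\mu$-almost every $y\in W$.
\end{lemma}

\begin{proof}
We compute $\mu$ on the $P$-regular characters, ignoring constant factors. Use one vertex and one edge on each curve of $P$, and two further edges and one face in each pair of pants. The relation for a face is
$$u_1\cdot h_2u_2h_2^{-1}\cdot h_3u_3h_3^{-1}=1,$$
where $u_i$ is the holonomy of a two-sided curve to the power $\pm1$, or of a one-sided curve to the power $\pm2$. Let $\TT\cong\CC/2\pi i\mathbb Z$ be the diagonal subgroup of $H$, and let $\Delta(\lambda)=|2\sinh(\lambda/2)|^2$. By the Weyl integration formula, making the holonomy of $\gamma\in P$ diagonal leaves the measure $\Delta(\lambda_\gamma)^2d\lambda_\gamma$ and reduces its gauge group to $\TT$.

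Consider one pair of pants, with diagonal $u_i$ of complex lengths $\lambda_i$. The group $\TT^3$ acts on the irreducible solutions by $(h_2,h_3)\mapsto(t_1h_2t_2^{-1},t_1h_3t_3^{-1})$. The action is free. It has at most two orbits, corresponding to the boundary traces $(x_1,x_2,x_3)$ modulo even sign changes. On each orbit the measure $\delta(\cdot)\,dh_2\,dh_3$ is a multiple $\omega$ of Haar measure on $\TT^3$. So the measure on characters of the pair of pants is $\omega\prod\Delta(\lambda_i)^2d\lambda_i$.

We find $\omega$ by computing this last measure in another gauge. Setting $h_2=h_3=1$ and eliminating $u_3$ identifies it with Haar measure on pairs $(u_1,u_2)$ modulo conjugation. Make $u_1$ diagonal and write $u_2=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$. The Haar form for $u_2$ is $dp\wedge ds\wedge dq/q$, and $\TT$ acts by scaling $q$. The quotient measure is therefore $\Delta(\lambda_1)^2d\lambda_1\,|dp\wedge ds|^2$. Since $x_2=p+s$ and $x_3=e^{\lambda_1/2}p+e^{-\lambda_1/2}s$, it equals
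$$|dx_1\wedge dx_2\wedge dx_3|^2=\prod\Delta(\lambda_i)\,d\lambda_i.$$
Thus $\omega=\prod\Delta(\lambda_i)^{-1}$.

Now multiply the contributions. For a two-sided curve $\gamma$ the powers of $\Delta$ cancel, and there remains a twist parameter $\tau_\gamma\in\TT^2/\TT\cong\TT$ with its Haar measure. For a one-sided curve $c$ no parameter remains, and the density is $\Delta(\lambda_c)^2/\Delta(2\lambda_c)=|\tanh(\lambda_c/2)|^2$. So, after a Borel choice of origins for the twists, on each of boundedly many sheets
$$\mu=\prod_{\gamma\text{ two-sided}}d\lambda_\gamma\,d\tau_\gamma\prod_{c\text{ one-sided}}|\tanh(\lambda_c/2)|^2d\lambda_c.$$
The Dehn twist about $\gamma$ adds $\pm\lambda_\gamma$ to $\tau_\gamma$. Hence the translates of the set $Y_0\subset Y$ defined by $0\leq\operatorname{Re}\tau_\gamma<\operatorname{Re}\lambda_\gamma$ under the twists about $P$ cover $Y$. By \eqref{integral}, $\mu(Y_0)<\infty$.

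Let $m$ be the number of $\phi$ with $\phi W\cap W\neq\emptyset$. Then
$$\int_W\#\{\phi:\phi^{-1}y\in Y_0\}\,d\mu(y)=\int_{Y_0}\#\{\phi:\phi z\in W\}\,d\mu(z)\leq m\,\mu(Y_0).$$
So the first integrand is finite almost everywhere. Since the twists about $P$ fix $P$, the lemma follows.
\end{proof}

For the rest of the section $k\geq4$. In terms of the trace $t$ of a one-sided curve, its density is $4|dt|^2/|t|^2$, which is not integrable at $t=0$. To compensate we use a second curve.

Let $c\in P$ be one-sided, and let $c^2,\alpha,\beta$ be the boundary components of the adjacent pair of pants. Gluing along $c$ turns it into a two-holed projective plane. This contains exactly one other one-sided curve $c'$, which we call the \emph{dual} of $c$ in $P$. Its fundamental group is free on $c$ and $c'$, with $\alpha=cc'$ and $\beta=c^{-1}c'$. So for every representation of this group in $\SL$,
\begin{equation}\label{dual}
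\tr c\,\tr c'=\tr\alpha+\tr\beta.
\end{equation}
For the holonomy of $X\in\mathcal T(B)$, viewed in $H$, a one-sided curve has $|\tr c|=2\sinh(l_X(c)/2)$. Hence
\begin{equation}\label{dualX}
2\sinh\tfrac{l_X(c)}2\,\sinh\tfrac{l_X(c')}2\leq\cosh\tfrac{l_X(\alpha)}2+\cosh\tfrac{l_X(\beta)}2.
\end{equation}

\begin{definition}
Given $\rho$, a one-sided curve $c\in P$ is \emph{minimal} if it minimizes $|\tr\rho(c)|$ among the one-sided curves of $P$. We say that $P$ is \emph{$T$-admissible} if $|\tr\rho(\gamma)|\leq T$ for all $\gamma\in P$, and either $P$ has no one-sided curve, or $|\tr\rho(c')|\leq T$ for some minimal $c\in P$.
\end{definition}

\begin{proposition}\label{admissible}
Almost every point of a wandering Borel set has, for each $T$, only finitely many $T$-admissible pants decompositions.
\end{proposition}

\begin{proof}
Almost every character is generic, it is enough to consider integers $T$, and there are finitely many types of pants decomposition. By Lemma \ref{count}, we need only show that the complex lengths for which a fixed $P$ can be $T$-admissible lie in a set satisfying \eqref{integral}. All the $\operatorname{Re}\lambda_\gamma$ are bounded, so this is clear if $P$ has no one-sided curve.

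Otherwise fix the minimal curve $c$ in the definition, and let $t$ be its trace. By \eqref{dual},
\begin{equation}\label{thin}
|\tr^2\alpha-\tr^2\beta|=O(|t|),
\end{equation}
with a constant depending only on $T$. As $k\geq4$, one of $\alpha,\beta$, say $\alpha$, is a two-sided curve bordering another pair of pants. Then $\tr^2\beta$ is a function of a coordinate other than $\lambda_\alpha$. Fix all coordinates except $\lambda_\alpha$. The variable $\zeta=e^{\lambda_\alpha}$ lies in a fixed compact annulus, and $\tr^2\alpha=\zeta+\zeta^{-1}+2$. So \eqref{thin} says that a monic quadratic polynomial in $\zeta$ is $O(|t|)$. This confines $\zeta$ to two disks of radius $O(|t|^{1/2})$, and the integral over $\lambda_\alpha$ is $O(|t|)$.

Each other two-sided curve contributes a bounded factor. Each other one-sided curve has trace of modulus between $|t|$ and $T$, and contributes $O(\log(T/|t|))$. The integral is therefore at most a constant times
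$$\int_{|t|\leq T}|t|\,\bigl(1+\log(T/|t|)\bigr)^k\,\frac{|dt|^2}{|t|^2},$$
which is finite.
\end{proof}

To pass from admissible decompositions to arbitrary curves, we move continuously between pleated surfaces. For $X\in\mathcal T(B)$, let $E_\rho(X)$ be the infimum of the energy $\frac12\int_X|df|^2$ over $\rho$-equivariant Lipschitz maps $f:\tilde X\to\HH^3$. (Goldman and Wentworth \cite{gw} used this function to prove proper discontinuity on convex cocompact characters.) Put
$$E_0=2\pi(k-2)+1,\qquad\mathcal T_\rho=\{X\in\mathcal T(B):E_\rho(X)\leq E_0\}.$$
The energy of a $1$-Lipschitz map is at most the area of its domain, so every surface from Lemma \ref{pleat} lies in $\mathcal T_\rho$. Moreover, for a curve $\gamma$,
\begin{equation}\label{collar}
X\in\mathcal T_\rho,\quad l_X(\gamma)\leq L\quad\Longrightarrow\quad l_\rho(\gamma)\leq2E_0/w(L).
\end{equation}
Indeed, the collar of $\gamma$ is foliated by equidistant loops homotopic to $\gamma$ or $\gamma^2$, so $w(L)\,l_\rho(\gamma)\leq\int_X|df|$, and the Cauchy--Schwarz inequality applies.

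\begin{lemma}\label{connected}
If $\rho$ is nonelementary, then $\mathcal T_\rho$ is path connected.
\end{lemma}

\begin{proof}
Join two points of $\mathcal T_\rho$ by a smooth path of hyperbolic metrics $m_s$, $0\leq s\leq1$. For each $s$ there is a unique equivariant harmonic map $f_s$, and it minimizes energy \cite{don,cor}. The energies are bounded and $\rho$ fixes no point at infinity, so the usual gradient and elliptic estimates make this family precompact in the smooth topology. By uniqueness it is continuous in $s$. For $\epsilon>0$ consider the Riemannian metric
$$m_{s,\epsilon}=f_s^*g_{\HH^3}+\epsilon m_s$$
on $B$. Let $a\geq b\geq0$ be the singular values of $df_s$ with respect to $m_s$.

We first recall why $\int ab\,dA_{m_s}\leq2\pi(k-2)$ (compare \cite{minh,dt}). The graph of $f_s$ is a harmonic immersion of $(\tilde B,m_s)$ in $(\tilde B,\epsilon m_s)\times\HH^3$, with induced metric $m_{s,\epsilon}$. Its second fundamental form is traceless with respect to $m_s$. By the Gauss equation, the curvature of $m_{s,\epsilon}$ is at most the ambient sectional curvature, which is at most $-a^2b^2/((a^2+\epsilon)(b^2+\epsilon))$. By Gauss--Bonnet,
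$$\int_B\frac{a^2b^2}{\sqrt{(a^2+\epsilon)(b^2+\epsilon)}}\,dA_{m_s}\leq2\pi(k-2),$$
and we let $\epsilon\to0$.

The area of $m_{s,\epsilon}$ tends to $\int ab\,dA_{m_s}$ uniformly in $s$. So for some small $\epsilon$ it is at most $E_0$ for all $s$. The map $f_s$ is $1$-Lipschitz for $m_{s,\epsilon}$ and energy is conformally invariant. Hence the conformal classes of the $m_{s,\epsilon}$ form a path in $\mathcal T_\rho$.

It remains to join the ends of this path to $m_0$ and $m_1$, which we do by letting $\epsilon$ increase to $\infty$. Put $r=\sqrt{(a^2+\epsilon)/(b^2+\epsilon)}$, so that $r\geq1$ and $br\leq a$. The energy of $f_s$ for the metric $m_{s,\epsilon}$ is
$$\frac12\int_B(a^2r^{-1}+b^2r)\,dA_{m_s}\leq\frac12\int_B(a^2+b^2)\,dA_{m_s}.$$
For $s=0,1$ the right side is at most $E_0$, so these two paths also lie in $\mathcal T_\rho$.
\end{proof}

Fix $\epsilon_0>0$ so small that any curve crossing a curve of length at most $\epsilon_0$ is longer than $L_0$. A curve of length at most $\epsilon_0$ then belongs to every Bers decomposition. The idea of the next proof is that when one-sided curves of very small trace first become short along a path in $\mathcal T_\rho$, we see an admissible decomposition.

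\begin{proposition}\label{proper}
Let $\rho$ be generic, and suppose that for each $T$ only finitely many pants decompositions are $T$-admissible. Then $l_\rho$ is proper on the set of all curves.
\end{proposition}

\begin{proof}
Let $X\in\mathcal T_\rho$, and let $P$ be a pants decomposition with $X$-lengths at most $L$. By \eqref{collar}, its traces are bounded in terms of $L$. Suppose that $P$ has a minimal one-sided curve $c$. We can bound the trace of $c'$ in two ways.
\begin{itemize}
\item[(a)] If $l_X(c)\geq\epsilon_0$, then \eqref{dualX} and \eqref{collar} show that $P$ is $T$-admissible for some $T=T(L)$.
\item[(b)] If $|\tr\rho(c)|\geq\eta>0$, then \eqref{dual} shows that $P$ is $T$-admissible for some $T=T(L,\eta)$.
\end{itemize}

Let $T_0$ be the constant in (a) for $L=L_0$, and fix $X_0\in\mathcal T_\rho$. Only finitely many curves belong to a $T_0$-admissible decomposition or have $X_0$-length at most $\epsilon_0$. They are loxodromic, so we can choose $\eta>0$ smaller than the moduli of all their traces. Call a one-sided curve \emph{small} if $|\tr\rho(c)|<\eta$.

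We claim that $l_X(c)>\epsilon_0$ for all small $c$ and all $X\in\mathcal T_\rho$. The least $X$-length of a small curve, if there are any, is a continuous function of $X$, and it exceeds $\epsilon_0$ at $X_0$. If the claim fails, Lemma \ref{connected} gives $X\in\mathcal T_\rho$ at which it equals $\epsilon_0$. A Bers decomposition $P$ of $X$ then contains a small curve. Hence a minimal curve $c$ of $P$ is small, and so $l_X(c)\geq\epsilon_0$. By (a), $P$ is $T_0$-admissible. This contradicts the choice of $\eta$ and proves the claim.

Thus (a) or (b) always applies. So for each $L$, only finitely many pants decompositions have lengths at most $L$ at some point of $\mathcal T_\rho$. Now suppose that $l_\rho(\gamma)\leq L$, and let $X\in\mathcal T_\rho$ realize $\gamma$. Then $l_X(\gamma)\leq L$, so $\gamma$ lies in a pants decomposition whose $X$-lengths are bounded in terms of $L$. There are only finitely many such $\gamma$.
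\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(2) and Corollary \ref{hopf}]
By Propositions \ref{admissible} and \ref{proper}, almost every $[\rho]$ in a wandering Borel set is generic, with $l_\rho$ positive and proper on all curves. Proposition \ref{criterion} with $\Sigma=\{\rho\}$ shows that $\rho$ is primitive-stable.

By Theorem \ref{second}(1), every generic point of $\TS$ lies in $\PS$. Together with Theorem \ref{main}, whose proof we complete below, this gives the first assertion of the corollary. For the second, let $W\subset\XM-\PS$ be Borel. For each finite $\Phi\subset\Out(G)$, the set of $y\in W$ with $\{\phi:\phi y\in W\}=\Phi$ is wandering, and hence null. There are countably many $\Phi$.
\end{proof}

\section{Maximality of $\TS$}\label{maximality}

We now pass from almost every point to every point, for all $k\geq3$. We use Minsky's observation, recorded in \cite{lee}, that an elliptic or parabolic two-sided curve produces nearby characters with infinite stabilizer. For $k=3$ we replace Proposition \ref{criterion} by the following theorem of J.~Lee and Xu \cite{lx}, proved independently by Series \cite{ser}: a representation of the free group of rank two in $H$ is primitive-stable if all primitive elements are loxodromic and only finitely many primitive conjugacy classes have $|\tr|\leq2$.

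\begin{proposition}\label{harnack}
Let $U\subset\XM$ be an open set in which all stabilizers are finite. Then $\TS\cap U$ is closed in $U$, and it contains every $[\rho]\in U$ for which $l_\rho$ is proper on two-sided curves.
\end{proposition}

\begin{proof}
Let $\tilde U$ be the preimage of $U$ in $R$. The Dehn twist about a two-sided curve $\gamma$ has infinite order \cite{stu}, and its $n$th power fixes $[\rho]$ if $\rho(\gamma)^n=1$. So $\rho(\gamma)$ has infinite order for all $\rho\in\tilde U$.

We next check that $\tr^2\rho(\gamma)$ is nowhere locally constant on $\tilde U$. For $k\geq4$ this follows from Lemma \ref{generic}. Let $k=3$, and suppose that some $\rho\in\tilde U$ has $\tr\rho(c_0)=0$. Then $\rho(a)$ and $\rho(b)$ commute. Their lifts to $\SL$ commute too, since otherwise $\rho(a)$ would have order two. Keeping $\rho(c_0)$ fixed, perturb them to a simultaneously diagonalizable pair whose complex lengths have rationally dependent real parts and imaginary parts in $\pi\mathbb Q$. Some primitive element of $\langle a,b\rangle$ then has finite order, a contradiction. So $\tr\rho(c_0)\neq0$ on $\tilde U$. It follows that $\rho(c_0)$ is the projective class of $I\pm[\rho(a),\rho(b)]$, where the commutator is taken in $\SL$ and the sign is locally constant. Thus $(\rho(a),\rho(b))$ gives local coordinates on $\tilde U$, which proves the assertion.

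Let $\pi:Z\to\tilde U$ be a resolution of singularities. So $Z$ is a complex manifold, and $\pi$ is proper, surjective, and an isomorphism between dense open subsets. For two-sided $\gamma$ the holomorphic function $\tr^2\gamma$ is open on $Z$. It omits the squared traces of elliptic elements of finite order, and therefore omits $[0,4]$. Hence $z\mapsto l_{\pi(z)}(\gamma)$ is a positive pluriharmonic function on $Z$.

Suppose that $l_{\pi(z_0)}$ is proper on two-sided curves. Let $Z_1$ be a nonempty relatively compact open subset of the component of $Z$ containing $z_0$. By Harnack's inequality there is $\kappa>0$ such that
$$l_{\pi(z)}(\gamma)\geq\kappa\,l_{\pi(z_0)}(\gamma)\qquad\text{for all $z\in Z_1$ and all two-sided $\gamma$.}$$
If $k\geq4$, Proposition \ref{criterion} applies to the set of generic points of $\pi(Z_1)$, which is dense in $\pi(Z_1)$. If $k=3$, the theorem of Lee--Xu and Series applies to the restriction of each $\pi(z)$ to $\langle a,b\rangle$. In both cases every point of $\pi(Z_1)$ is twist-stable.

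This proves the second assertion. It also shows that the twist-stable points of $Z$ form a union of components. As $\pi$ is proper and surjective, the twist-stable points form a closed subset of $\tilde U$, and the first assertion follows.
\end{proof}

\begin{proposition}\label{largest}
Every wandering open set $U$ lies in $\TS$. Every boundary point of $\TS$ is a limit of characters with infinite stabilizer.
\end{proposition}

\begin{proof}
The second statement is immediate from Proposition \ref{harnack}, because $\TS$ is open. Stabilizers in a wandering set are finite, so for the first statement it is enough to show that $l_\rho$ is proper on two-sided curves for a dense set of $[\rho]\in U$. If $k\geq4$, this follows from Theorem \ref{second}(2).

Let $k=3$. The pants decompositions $\{\gamma,c_0\}$ with $\gamma$ two-sided form one orbit. In the local coordinates $(\rho(a),\rho(b))$ of the previous proof, we see that almost every representation over $U$ is regular for all of them. For each $T$, the conditions $|\tr a|\leq T$ and $1/T\leq|\tr c_0|\leq T$ define a set satisfying \eqref{integral}. Since $|\tr c_0|$ is invariant and nonzero on $U$, Lemma \ref{count} shows that $l_\rho$ is proper on two-sided curves at almost every point of $U$.
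\end{proof}

\section{Twist-stable points outside $\PS$}\label{outside}

To finish the proof of Theorem \ref{main} we must show that $\TS\neq\PS$. We pinch a one-sided curve and then let its trace move in a punctured neighborhood of $0$. The new points can be reached from the Fuchsian characters, that is, the holonomies of points of $\mathcal T(B)$. So the component of $\PS$ containing those is not even a maximal connected domain of discontinuity.

\begin{proposition}\label{strict}
The component of $\TS$ containing the Fuchsian characters contains characters that send a one-sided curve to an elliptic element.
\end{proposition}

\begin{proof}
Let $c$ be a one-sided curve, with $c=c_0$ if $k=3$. Let $F=\pi_1(B-c)$, a quasiconvex free subgroup of $G$ with peripheral element $c^2$. Let the length of $c$ tend to zero in $\mathcal T(B)$, keeping the other Fenchel--Nielsen coordinates fixed. The holonomies are discrete and torsion free, so they lift to $\SL$ \cite{cul}. The restrictions to $F$ of suitable lifts converge to a lift $\sigma_0$ of the holonomy of a complete finite-area metric on $B-c$. Since $\tr c\to0$, we have $\tr\sigma_0(c^2)=-2$.

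Let $N$ be a small connected open neighborhood of $\sigma_0$ in $\Hom(F,\SL)$. Each $\sigma\in N$ with $\tr\sigma(c^2)\neq-2$ extends to $G$ by
$$\rho_\sigma(c)=(I+\sigma(c^2))/t,\qquad t^2=2+\tr\sigma(c^2).$$
Here $t$ is the trace of $\rho_\sigma(c)$, and its sign does not matter in $H$. All representations near $\rho_\sigma$ have the same form. So the characters $[\rho_\sigma]$ form an open set $V\subset\XM$, which is connected because we have removed a complex hypersurface from $N$. It contains Fuchsian characters. By the open mapping theorem it also contains characters with $t^2\in(0,4)$, for which $c$ is elliptic. We show that $V\subset\TS$ if $N$ is small enough.

The simple closed geodesics of the finite-area surface avoid a neighborhood of the cusp. Their lifts are therefore geodesics in the universal cover of the truncated surface, which is quasi-isometric to $F$. Hence $\sigma_0$ is stable on the curves in $B-c$. By Lemma \ref{open}, applied to $F$, we may assume that the same holds uniformly on $N$. If $k=3$, these are all the two-sided curves and we are done. Suppose that $k\geq4$. We have a constant $K$ such that
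\begin{equation}\label{inside}
\|\gamma\|/K\leq l_\sigma(\gamma)\leq K\|\gamma\|\qquad\text{for all $\sigma\in N$ and all curves $\gamma$ in $B-c$.}
\end{equation}

We claim that if $N$ is small and $\rho=\rho_\sigma$ is generic, then $l_X(c)<\epsilon_0$ for all $X\in\mathcal T_\rho$. This holds for a surface realizing $c$, because $l_\rho(c)\to0$ as $t\to0$. If it fails somewhere, Lemma \ref{connected} gives $X\in\mathcal T_\rho$ with $l_X(c)=\epsilon_0$. Take a Bers decomposition of $X$. It contains $c$; let $\alpha,\beta,c'$ be as in \eqref{dual}. By \eqref{dualX} and \eqref{collar}, their traces under $\rho$ are bounded in terms of $k$. So \eqref{inside} places the conjugacy classes of $\alpha$ and $\beta$ in a finite list independent of $\sigma$, while \eqref{dual} gives
$$|\tr\sigma(\alpha)+\tr\sigma(\beta)|=O(|t|).$$
On the other hand $\tr\sigma_0(\alpha\beta^{-1})=-2$, so the trace identity for commutators gives
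$$(\tr\sigma_0(\alpha)+\tr\sigma_0(\beta))^2=\tr\sigma_0([\alpha,\beta])-2.$$
This is nonzero, since $\sigma_0$ is faithful and hence irreducible on the free group $\langle\alpha,\beta\rangle$. As the list is finite, we have a contradiction once $N$ is small. This proves the claim.

Apply the claim to a surface realizing a curve $\gamma$ that crosses $c$. We obtain $l_\rho(\gamma)>L_0$. Together with \eqref{inside}, this shows that for small $N$ the curve $c$ is the unique shortest curve at every generic point of $V$. If $\phi V\cap V$ is nonempty, it contains a generic character, and so $\phi(c)=c$. Then \eqref{inside} gives $\|\phi(\gamma)\|\leq K^2\|\gamma\|$ for all curves $\gamma$ in $B-c$. By Lemma \ref{curves}(2) with $C=\{c\}$, there are only finitely many such $\phi$. Thus $V$ is wandering, and $V\subset\TS$ by Proposition \ref{largest}.
\end{proof}

Theorem \ref{main} follows from Propositions \ref{domain}, \ref{largest} and \ref{strict}. We end by explaining why genus three is excluded from Theorem \ref{second} and Corollary \ref{hopf}.

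\begin{remark}\label{three}
\textup{Let $k=3$ and let $\sigma:\langle a,b\rangle\to\SL$ be primitive-stable. Then $\tr\sigma([a,b])\neq2$, and sending $c_0$ to the projective class of $I-\sigma([a,b])$ extends $\sigma$ to a nonliftable twist-stable representation of $G$ in $H$. These representations give a nonempty open subset of $\TS$. For any decomposition $\{\gamma,c_0\}$, the two terms on the right of \eqref{dual} are now opposite, so the dual of $c_0$ has trace zero. Thus infinitely many one-sided curves have order two throughout this open set, and none of its points is primitive-stable.}
\end{remark}

\end{document}
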